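# VALIDITY TIMES OF HOMOLOGY COMPUTATIONS FOR EVOLVING NODAL DOMAINS

Claude

*Autonomous unpublished manuscript*

Patterns generated by evolution equations are often quantified by thresholding the solution on a grid and computing the homology of the resulting cubical set. Mischaikow and Wanner asked for how much of the time such a computation is correct. We answer this question for the nonlinear Cahn–Hilliard and Cahn–Hilliard–Cook models on a periodic domain of dimension $d\le3$, with $M$ grid points per side. In the stochastic model the answer depends on the spatial regularity $s$ of the solution. The long-run fraction of time in error is of exact order $M^{-2}$ for $s>2$ and of exact order $M^{2d-(d+1)s}$ for $2d/(d+1)<s<2$, and no algorithm using the same image does better. For $s<2d/(d+1)$ the fraction does not tend to zero. Under space-time white noise in two or three dimensions, each phase has infinitely many components at almost every time at which both are present. In the deterministic model, for almost every initial condition, errors are confined to windows of length $O(M^{-2})$ around a discrete set of times.

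**1. Introduction.** Computational homology reduces a complicated pattern to a few integers, whose evolution can be used to compare models with each other and with experiments. A typical application is phase separation in binary alloys, where Gameiro, Mischaikow and Wanner [7] used Betti numbers to distinguish the Cahn–Hilliard model from its stochastic extension. The patterns in question are the nodal domains
$$N^\pm(u)=\{x\in G:\pm u(x)\ge0\}$$
of a phase variable $u$, but the computation sees only a binary image of them. Throughout this paper, $G=\mathbb R^d/\mathbb Z^d$ and $d\in\{1,2,3\}$.

DEFINITION 1.1 (*Cubical approximation, error times*). Let $M\ge2$ and $h=1/M$. The set $Q_M^\pm(u)$ is the union of the closed cubes of side $h$ centered at those grid points $x\in h\mathbb Z^d/\mathbb Z^d$ for which $\pm u(x)\ge0$. The homology computation is *correct* if $\beta_k(Q_M^\pm(u))=\beta_k(N^\pm(u))$ for all $k$ and both signs. For a time-dependent function, $\mathcal E_M$ denotes the set of times at which it is not correct.

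Since nodal domains can be irregular, the Betti numbers $\beta_k$ are taken in the sense of Čech, over a fixed field. They are then Borel functions of $u$, and $\beta_0$ counts components.

For a fixed manifold sampled at random points, the accuracy of homology computations was quantified by Niyogi, Smale and Weinberger [14]. For a random function on a fixed grid, Mischaikow and Wanner [12] obtained error probabilities of order $M^{-2}$ for Gaussian Fourier series in one and two dimensions. Later work treats nonhomogeneous processes on an interval [13], smooth stationary Gaussian fields in the plane [2], and a posteriori verification by interval arithmetic [6]. The static problem was introduced in [12] as a substitute for the following one, which is described there as extremely difficult.

(P) *For a given evolution equation and a given grid, determine the size of $\mathcal E_M$.*

Gaussian results apply to linear equations, whereas the patterns of interest are shaped by the nonlinearity. We know of no earlier a priori estimate for (P) in a nonlinear model. Here we consider the models which motivated the question,
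$$du=-\Delta(\varepsilon^2\Delta u+u-u^3)\,dt+dW,\qquad W=\sum_{k\in\mathbb Z^d\setminus\{0\}}q_kB_k(t)e_k. \tag{1}$$
For each pair $\pm k$, the functions $e_{\pm k}$ are $\sqrt2\cos2\pi k\cdot x$ and $\sqrt2\sin2\pi k\cdot x$. The $B_k$ are independent Brownian motions, and $q_k=q_{-k}\ge0$. The initial condition $u_0$ is continuous, and its mean $m$ is conserved. Our assumptions involve two numbers $s>0$ and $\Lambda\ge2$.

(A1) We have $\Lambda^{-1}\le\varepsilon\le1$, $|m|\le\Lambda$ and $q_k\le\Lambda|k|^{2-s-d/2}$ for all $k$. Moreover, $q_k\ge\Lambda^{-1}$ for $|k|=1$.

(A2) We have $q_k\ge\Lambda^{-1}|k|^{2-s-d/2}$ for all $k$.

Under (A1), the solution belongs to the Hölder space $C^\alpha(G)$ for all $\alpha<s$ and $t>0$. Define
$$s_*=\frac{2d}{d+1},\qquad R(M)=\begin{cases}M^{-2},&s>2,\\ M^{-2}(\log M)^{(d+1)/2},&s=2,\\ M^{2d-(d+1)s},&s_*<s<2.\end{cases}$$

THEOREM 1.2 (Validity time). *Assume* (A1) *with $s>s_*$. There is a constant $C=C(d,s)$ such that for every initial condition and every $M$,*
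$$\sup_{t\ge2}\mathbb P\{t\in\mathcal E_M\}\le\Lambda^CR(M),\qquad \limsup_{T\to\infty}\frac{|\mathcal E_M\cap[0,T]|}{T}\le\Lambda^CR(M)\quad\text{almost surely}.$$

Only the lowest modes need to be forced. The bound is uniform in time and in the initial condition, and it is polynomial in $1/\varepsilon$ and in the inverse noise strength. Our second result shows that both the rate and the threshold $s_*$ are sharp.

THEOREM 1.3 (Sharpness and breakdown). *Assume* (A1) *and* (A2). *Then $|\mathcal E_M\cap[0,T]|/T$ converges almost surely to a number $\vartheta_M$, which is the same for all initial conditions of mean $m$.*

(a) *If $s>s_*$, then $\vartheta_M\ge cR(M)$ for all large $M$, where $c=c(d,s,\Lambda)>0$. The same bound holds for the fraction of time in error of every integer-valued measurable rule which guesses $\beta_0(N^+(u(t)))$ from the signs of $u(t)$ on the grid. For $s<2$, the rule may even use the values of $u(t)$ on the grid.*

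(b) *If $s<s_*$, then $\beta_0(N^+(u(t)))=\infty$ for a positive fraction of the time. In particular, $\inf_M\vartheta_M>0$.*

(c) *If $d\ge2$ and $s\le1$, then almost surely both nodal domains have infinitely many components at almost every $t\ge2$ at which $u(t)$ changes sign. For $m=0$, this gives $\vartheta_M=1$ for all $M$.*

Space-time white noise with the constant mode removed corresponds to constant $q_k$, that is, to $s=2-d/2$. On the circle, the fraction of time in error is therefore of order $1/M$. In two and three dimensions, no grid gives the correct homology of a two-phase pattern, however weak the noise is.

For the deterministic model, the only randomness lies in the initial condition.

THEOREM 1.4 (The deterministic model). *Let $W=0$ and $u_0=m+\sum_{k\neq0}a_k\gamma_ke_k$. Assume that all $a_k$ are nonzero, that $\sum|a_k|<\infty$, and that the $\gamma_k$ are independent integrable random variables with a common density. Let $I\subset(0,\infty)$ be a compact interval.*

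(a) *Almost surely, the set $\Sigma$ of times at which $u(t)$ has a singular zero is discrete in $(0,\infty)$. There is a finite random $C$ such that for all large $M$, the set $\mathcal E_M\cap I$ lies within distance $CM^{-2}$ of $\Sigma\cap I$.*

(b) *Almost surely, if a singular zero with definite Hessian occurs at an interior time of $I$, so that a droplet appears or vanishes, then $\limsup_M M^2|\mathcal E_M\cap I|>0$.*

(c) *If the density of $\gamma_k$ is bounded and compactly supported, then $\sup_{t\in I}\mathbb P\{t\in\mathcal E_M\}=O(M^{-2})$.*

At $s=s_*$ we prove only that $\vartheta_M\ge c/\log M$. We do not identify the best power of $\Lambda$, and we consider only periodic boundary conditions.

Section 2 contains a validation criterion for $C^1$-functions. Its hypothesis is akin to the monotonicity tests used in surface meshing [15, 16]. Section 3 treats the stochastic model. The lower bounds there come from inserting a droplet which the grid cannot see, combined with the second moment method for hitting probabilities [9]. Section 4 treats the deterministic model, using the classical link between backward uniqueness and transversality; see, for example, [3].

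The necessary estimates for (1) are collected in Section 5. Well-posedness and the existence of one-point densities have been studied in [4, 5], but we need quantitative control of the law of the whole function $u(t)$, down to the grid scale. Our construction builds on the time-shifted Girsanov method of Mattingly and Suidan [11] and on the couplings which Wang [17] used for shift Harnack inequalities.

**2. A criterion for homology validation.** In this section, distances are measured in the maximum norm.

DEFINITION 2.1 (*Ambiguous grid point*). A grid point $x$ is *ambiguous* for $u\in C^1(G)$ if each of the functions $u,\partial_1u,\dots,\partial_du$ has a zero in $x+[-3h,3h]^d$.

PROPOSITION 2.2 (Validation criterion). *If no grid point is ambiguous for $u$, then $Q_M^\pm(u)$ is homotopy equivalent to $N^\pm(u)$.*

PROOF. It suffices to consider the plus sign. Let $\Phi_t$ be the flow of the Lipschitz vector field with components
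$$V_i(y)=\operatorname{sgn}\partial_iu(y)\cdot\big(\operatorname{dist}(y,\{\partial_iu=0\})-2h\big)^+.$$
For $|\xi|_\infty\le2h$ we have
$$\nabla u(y+\xi)\cdot V(y)=\sum_i|\partial_iu(y+\xi)|\,|V_i(y)|\ge0.$$
Hence $N^+$ is forward invariant, and so are the sets
$$N_{\rm in}=\Big\{y:\min_{|\xi|_\infty\le h/2}u(y+\xi)\ge0\Big\},\qquad N_{\rm out}=\Big\{y:\max_{|\xi|_\infty\le h/2}u(y+\xi)\ge0\Big\}.$$
Both $N^+$ and $Q_M^+$ lie between $N_{\rm in}$ and $N_{\rm out}$.

The set $Q_M^+$ is forward invariant as well. Indeed, let $y$ lie in the cube of a grid point $x$ with $u(x)\ge0$. By monotonicity, $u$ is nonnegative at $x+h\sum_{i\in S}\operatorname{sgn}V_i(y)\,\mathbf e_i$ for every set $S$ of indices, where the $\mathbf e_i$ are the coordinate vectors. Thus $y+tV(y)\in Q_M^+$ whenever $0\le t\|V\|_\infty\le h$. Euler polygons therefore remain in the closed set $Q_M^+$, and so do their limits.

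If $y$ lies within $h/2$ of a zero of $u$, then $V(y)\ne0$, because the nearest grid point is not ambiguous. By compactness, $\nabla u\cdot V$ has a positive lower bound on $N_{\rm out}\setminus N_{\rm in}$. Hence $\Phi_T(N_{\rm out})\subset N_{\rm in}$ for some $T$. The map $\Phi_T$ sends each of $N^+$ and $Q_M^+$ into the other, and on each of them the flow is a homotopy from the identity to $\Phi_T\circ\Phi_T$. $\square$

**3. The stochastic case.** Set $A=\varepsilon^2\Delta^2$, $S(t)=e^{-tA}$ and $f(u)=u^3-u$. Solutions of (1) are understood in the mild sense,
$$u(t)=S(t)u_0+\int_0^tS(t-r)\Delta f(u(r))\,dr+z(t),\qquad z(t)=\int_0^tS(t-r)\,dW(r).$$
Fix $\alpha$ with $\max(s-1/4,4s/5)<\alpha<s$ such that $[\alpha,s)$ contains no integer, and write $\|\cdot\|_\alpha$ for the $C^\alpha$-norm. Let $\sigma=s+d/2$, and let $\mathcal H$ be the subspace of $H^\sigma(G)$ of functions with mean zero.

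The Fourier coefficients of $z(2)$ are independent Gaussian variables with variances at most $\Lambda^C|k|^{-2\sigma}$. Under (A2), these variances are comparable to $|k|^{-2\sigma}$. All bounds for $z$ stated below follow by summing variances and applying Gaussian chaining. In particular, with Proposition 5.1 we obtain
$$Z:=2+\sup_{t\le2}\|z(t)\|_\alpha,\qquad \mathbb P\{Z>n\}\le Ce^{-n^2/\Lambda^C},\qquad \sup_{1\le t\le2}\|u(t)-z(t)\|_{\alpha+1}\le(\Lambda Z)^C. \tag{2}$$
Our estimates for $u(2)$ are uniform in $u_0$. By the Markov property they hold for $u(t)$ at every $t\ge2$.

3.1. *The upper bound.* In this subsection, constants depend only on $d$ and $s$.

PROOF OF THEOREM 1.2. Since $s>s_*\ge1$, we have $\alpha>1$. Let $\omega$ equal $h^{s-1}$, $h(\log M)^{1/2}$ or $h$ according as $s<2$, $s=2$ or $s>2$. Then $R(M)=M^dh\omega^{d+1}$. By Proposition 2.2 and the translation invariance of the noise, the first assertion follows from
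$$\mathbb P\{0\text{ is ambiguous for }u(2)\}\le\Lambda^Ch\omega^{d+1}. \tag{3}$$

Let $\operatorname{osc}(w)$ be the largest oscillation of a partial derivative of $w$ on $[-3h,3h]^d$, and let $Jw=(w(0),\nabla w(0))$. If $0$ is ambiguous for $w$, then
$$|w(0)|\le3dh\operatorname{osc}(w),\qquad|\partial_iw(0)|\le\operatorname{osc}(w)\quad\text{for all }i. \tag{4}$$
Let $\mathcal V$ be the span of $\cos2\pi x_1,\sin2\pi x_1,\dots,\sin2\pi x_d$. We identify $\mathcal V$ with $\mathbb R^{d+1}$ through $J$. If $\tilde z$ denotes $z(2)$ with its $\mathcal V$-component removed, then $\operatorname{osc}(\tilde z)$ has norm at most $\Lambda^C\omega$ in $L^{2d+2}(\mathbb P)$.

Fix $n\in\{2,4,8,\dots\}$ and put $\tau=(\Lambda n)^{-C_1}$, where $C_1$ is large. Let $\eta$ be the $\mathcal V$-component of $W(2)-W(2-\tau)$. On $[0,2]$ we can write
$$W(t)=W^\perp(t)+\tau^{-1}(t-2+\tau)^+\eta,$$
with $W^\perp$ independent of $\eta$. Accordingly, $z(t)=z^\perp(t)+a(t)\eta$. The scalar function $a$ vanishes up to time $2-\tau$ and satisfies $0\le a\le1$ and $a(2)\ge3/4$.

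Condition on $W^\perp$, and consider two values $\eta,\eta'$ for which $Z\le2n$. The corresponding solutions $u,u'$ agree up to time $2-\tau$. The operator $S(t)\Delta:C^0\to C^1$ has norm at most $\Lambda^Ct^{-3/4}$, so (2) gives
$$\sup_{t\le2}\|u(t)-u'(t)-a(t)(\eta-\eta')\|_{C^1}\le(\Lambda n)^C\tau^{1/4}\sup_{t\le2}\|u(t)-u'(t)\|_{C^0}.$$
For large $C_1$, it follows that $|Ju(2)-Ju'(2)|\ge|\eta-\eta'|/2$. Thus $\eta\mapsto Ju(2)$ has a Lipschitz inverse on $\{Z\le2n\}$. On the same set, $\operatorname{osc}(u(2))\le\operatorname{osc}(\tilde z)+(\Lambda n)^Ch$, and $\tilde z$ does not depend on $\eta$. By (4), the set of those $\eta$ for which $Z\le2n$ and $0$ is ambiguous has Lebesgue measure at most
$$Ch\big(\operatorname{osc}(\tilde z)+(\Lambda n)^Ch\big)^{d+1}.$$

If also $Z\ge n$, then either $2+\sup_t\|z^\perp(t)\|_\alpha\ge n/2$ or $|\eta|\ge cn$. The first event depends only on $W^\perp$ and has probability at most $Ce^{-n^2/\Lambda^C}$. The density of $\eta$ is at most $(\Lambda n)^C$ everywhere, and at most $(\Lambda n)^Ce^{-n^2/\Lambda^C}$ where $|\eta|\ge cn$. The Cauchy–Schwarz inequality yields
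$$\mathbb P\{0\text{ is ambiguous},\ n\le Z<2n\}\le(\Lambda n)^Ce^{-n^2/\Lambda^C}h\omega^{d+1}.$$
Summing over $n$ proves (3).

Finally, let $Y_j=|\mathcal E_M\cap[j,j+1]|$, and let $(\mathcal F_t)$ be the filtration of the noise. The first assertion gives $\mathbb E(Y_j\mid\mathcal F_{j-2})\le\Lambda^CR(M)$. Along each residue class modulo $3$, the variables $Y_j-\mathbb E(Y_j\mid\mathcal F_{j-2})$ are bounded martingale differences. Their averages tend to zero almost surely, which proves the second assertion. $\square$

3.2. *Invisible droplets.* For the rest of Section 3, we assume (A2), allow constants to depend on $\Lambda$, take $M$ large, and write $u$ for $u(2)$. We use two properties of the law of $u$. Proposition 5.3 compares this law with its translates by bounded elements of $\mathcal H$, and Proposition 5.4 bounds its finite-dimensional densities.

By Proposition 5.3 with $y=0$, the laws of $u$ for any two initial conditions of mean $m$ have a common part of mass at least $c$. Doeblin's contraction argument gives a unique invariant measure with mean $m$, and exponential convergence to it in total variation. Time averages of a bounded measurable function over $[0,T]$ therefore have variance $O(1/T)$. They converge almost surely along $T=n^2$, and hence along all $T$. Thus $\vartheta_M$ exists, and lower bounds on probabilities which are uniform in $u_0$ are lower bounds on fractions of time.

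Fix a rule as in Theorem 1.3(a), and let $\mathrm{Err}$ be the set of functions on which it fails.

LEMMA 3.1. *Suppose that for each of $M^d$ indices $x$ we are given a Borel set $\mathcal A_x$ of functions, and elements $\varphi_x,\Psi_x,\psi_x^0,\dots,\psi_x^d$ of $\mathcal H$ of norm at most $C$, with the following properties.*

(i) *For $w\in\mathcal A_x$, the rule receives the same data from $w$ and $w+\varphi_x$, and $N^+(w+\varphi_x)$ is the disjoint union of $N^+(w)$ and a nonempty compact set.*

(ii) *With probability at least $3/4$, the set of $y\in[-1,1]^{d+1}$ with $u+\Psi_x+\sum_iy_i\psi_x^i\in\mathcal A_x$ has volume at least $cp$.*

*Let $\mathcal B_x=\mathcal A_x\cup(\mathcal A_x+\varphi_x)$ and $X=\sum_x1\{u\in\mathcal B_x\}$. Then*
$$\mathbb P\{u\in\mathcal A_x+\varphi_x\}\ge cp,\qquad\mathbb P\{u\in\mathrm{Err}\}\ge c\,\frac{(M^dp)^2}{\mathbb EX^2}. \tag{5}$$

PROOF. For $w\in\mathcal A_x$, at least one of $w$ and $w+\varphi_x$ lies in $\mathrm{Err}\cap\mathcal B_x$, since their numbers of components are either different or infinite. Let $\Omega'$ be the event which Proposition 5.3 associates with the $d+3$ given functions. Applying that proposition once with and once without the summand $\varphi_x$, we obtain
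$$2\,\mathbb P\{u\in\mathrm{Err}\cap\mathcal B_x\}\ge c\,\mathbb P\Big(\Omega'\cap\Big\{u+\Psi_x+\sum_iy_i\psi_x^i\in\mathcal A_x\Big\}\Big).$$
The right-hand side also bounds $\mathbb P\{u\in\mathcal A_x+\varphi_x\}$ from below. Its integral over $y$ is at least $cp$, because $\Omega'$ and the event in (ii) intersect in probability at least $1/2$. This proves the first inequality, and also $\mathbb E(X1\{u\in\mathrm{Err}\})\ge cM^dp$. The Cauchy–Schwarz inequality gives the second. $\square$

In what follows, $\xi$ denotes the displacement from $x$. We fix an even function $\chi\in C_c^\infty((-2,2)^d)$ with integral zero which equals $1$ on $[-1,1]^d$.

For every $\phi\in C_c^\infty((-2,2)^d)$ with integral zero, and for scales $\rho\le1/4$ in a geometric progression of ratio $2$, we have
$$\Big\|\sum_\rho c_\rho\,\rho^s\phi(\xi/\rho)\Big\|_{\mathcal H}^2\le C\sum_\rho c_\rho^2. \tag{6}$$
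Indeed, $\rho^s\phi(\xi/\rho)$ has norm at most $C\rho^{\mp1/2}$ in $H^{\sigma\pm1/2}$. The inner product of the terms with scales $\rho\le\rho'$ is therefore $O((\rho/\rho')^{1/2})$.

3.3. *Rough noise.* For $s<2$, a droplet can be inserted inside a single grid cell at bounded cost.

PROOF OF THEOREM 1.3(a) FOR $s<2$, AND OF THEOREM 1.3(b). All sums over $\rho$ run through $h,2h,4h,\dots$. Define
$$D(r)^2=\sum_{\rho\le r}\rho^{2s-2},\qquad D=D(1/4),\qquad p=h^s\big(h^{s-1}/D\big)^d.$$
For a grid point $x$, let $\nabla_hw(x)$ be the vector of forward difference quotients. Call the cell $x+[0,h]^d$ *$K$-tame* for $w$ if
$$|\nabla_hw(x)|\le KD,\qquad\max_{\xi\in[0,h]^d}|w(x+\xi)-w(x)-\nabla_hw(x)\cdot\xi|\le Kh^s.$$
For $z(2)$, the relevant variances are bounded by multiples of
$$\sum_k|k|^{-2\sigma}\min(|k|,M)^2\le CD^2,\qquad\sum_k|k|^{-2\sigma}\min(h|k|,1)^4\le Ch^{2s}. \tag{7}$$
Chaining on the cell and (2) provide a constant $K$ such that, with probability at least $3/4$, the cell is $K$-tame for $u$ and $|u(x)|\le K$.

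For $h\le r\le1/4$, put
$$\psi_{x,r}^0=\chi(\xi/r),\qquad\psi_{x,r}^i=D(r)^{-2}\sum_{\rho\le r}\rho^{2s-2}\,\xi_i\,\chi(\xi/\rho),\quad i=1,\dots,d.$$
On the cell these functions equal $1$ and $\xi_i$. By (6), their norms are at most $Cr^{-s}$ and $C/D(r)$.

Let $\mathcal A_x$ consist of the functions with $-(2K+4)h^s\le w<0$ on the cell. Let $\varphi_x=(2K+5)h^s\phi(\xi/h)$, where $\phi\in C_c^\infty((0,1)^d)$ has integral zero and takes the value $1$. Then Lemma 3.1(i) holds, even with equality of all grid values.

Take $\Psi_x=0$, $\psi_x^0=K_1\psi_{x,1/4}^0$ and $\psi_x^i=K_1D\psi_{x,1/4}^i$, with $K_1$ large. On the event above, the shifted function lies in $\mathcal A_x$ as soon as its value at $x$ is in $[-(K+3)h^s,-(K+2)h^s]$ and its difference quotients are at most $h^{s-1}/d$ in modulus. This verifies (ii).

It remains to bound $\mathbb EX^2$. On $\mathcal B_x$, the vector $J_xu=(u(x),\nabla_hu(x))$ lies in a box of volume $Ch^{s+d(s-1)}$. Proposition 5.4 gives $\mathbb P\{u\in\mathcal B_x\}\le Cp$.

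Now let $x'$ be a grid point at distance $4r\ge4h$ from $x$ in the maximum norm. The functions $\psi_{x',r}^i$ vanish on the cell of $x$. Hence the matrix of $(J_x,J_{x'})$ on the functions $\psi_{x,1/4}^i$ and $\psi_{x',r}^i$ is triangular with unit diagonal. Proposition 5.4 yields
$$\mathbb P\{u\in\mathcal B_x\cap\mathcal B_{x'}\}\le Cp^2r^{-s}\big(D/D(r)\big)^d. \tag{8}$$
For closer pairs, (8) holds with $r=h$, since its right-hand side is then $Cp$. Consequently,
$$\mathbb EX^2\le C(M^dp)^2I_M,\qquad I_M=\sum_{\rho\le1/4}\rho^{d-s}\big(D/D(\rho)\big)^d,$$
and (5) gives $\mathbb P\{u\in\mathrm{Err}\}\ge c/I_M$.

The ratio $D/D(\rho)$ is at most $C\rho^{1-s}$ for $s>1$, at most $C(\log(1/\rho))^{1/2}$ for $s=1$, and at most $C$ for $s<1$. For $s>s_*$ we obtain $I_M\le C/R(M)$, which proves (a). For $s=s_*$, direct summation gives $I_M\le C\log M$.

For $s<s_*$, the quantity $I_M$ is bounded and $M^dp\to\infty$. The number $X'\le X$ of indices with $u\in\mathcal A_x+\varphi_x$ satisfies $X'\le\beta_0(N^+(u))$ and $\mathbb EX'\ge cM^dp$. By the Paley–Zygmund inequality,
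$$\mathbb P\{\beta_0(N^+(u))\ge cM^dp\}\ge c.$$
Letting $M\to\infty$ proves (b). $\square$

3.4. *Smooth noise.* For $s\ge2$, we create the droplet by raising a local maximum through the level zero.

PROOF OF THEOREM 1.3(a) FOR $s\ge2$. Set $\lambda=1$ and $r=1/4$ if $s>2$. Set $\lambda=(\log M)^{1/2}$ and $r=h\log M$ if $s=2$. Let $p=\lambda^{d+1}h^{d+2}$, so that $M^dp=R(M)$, and let $\delta=1/(12\|\chi\|_\infty)$. The index $x$ now runs through the centers of the grid cells, and $U_x=x+[-r,r]^d$. Define $\mathcal A_x$ by the conditions
$$w(x)\ge-2\delta\lambda h^2,\qquad|\nabla w(x)|\le\delta\lambda h,\qquad w(x+\xi)<-\lambda|\xi|^2\quad\text{on }U_x.$$
Let $\varphi_x=3\delta\lambda h^2\chi(2\xi/r)$, which is bounded in $\mathcal H$ by (6). For $w\in\mathcal A_x$, the function $w+\varphi_x$ is positive at $x$, negative on $U_x\cap\{|\xi|\ge h/2\}$, and equal to $w$ outside $U_x$. This verifies Lemma 3.1(i).

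For a suitable $K$, with probability at least $3/4$ we have $|u(x)|+|\nabla u(x)|\le K$ and
$$u(x+\xi)-u(x)-\nabla u(x)\cdot\xi\le K\lambda|\xi|^2+\delta\lambda h^2/2\quad\text{on }U_x. \tag{9}$$
For $s>2$, this follows from (2). For $s=2$, the function $u-z(2)$ is still bounded in $C^2$ in probability, and we split $z(2)$ at frequency $M$. The Hessian of the low-frequency part has expected size $O(\lambda)$ at $x$ and expected oscillation $O(\log\log M)$ on $U_x$. The high-frequency part has expected supremum $O(h^2(\log\log M)^{1/2})$ on $U_x$, and its gradient at $x$ has expected size $O(h)$. These bounds imply (9).

Choose $\phi\in C_c^\infty((-2,2)^d)$ with integral zero and with $\phi=|\xi|^2$ on $[-1,1]^d$. Let $\Psi_x$ be $-(K+2)\lambda$ times the average of $\rho^2\phi(\xi/\rho)$ over the dyadic numbers $\rho\in[r,1/4]$. It equals $-(K+2)\lambda|\xi|^2$ on $U_x$. It is bounded in $\mathcal H$ by (6), since the number of scales is comparable to $\lambda^2$.

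Put $\psi_x^0=K_1\chi(4\xi)$ and $\psi_x^i=K_1\xi_i\chi(4\xi)$. By (9), the shifted function lies in $\mathcal A_x$ whenever its value at $x$ is in $[-2\delta\lambda h^2,-\delta\lambda h^2]$ and its gradient there has length at most $\delta\lambda h$. This verifies (ii).

If $x'\in U_x$ is another cell center, then $\mathcal B_x\cap\mathcal B_{x'}=\varnothing$, because $w(x')<-3\lambda h^2/4$ on $\mathcal B_x$. For centers at distance $\rho>r$, apply Proposition 5.4 to the values and gradients at $x$ and $x'$. Use the functions $\chi(4\xi),\xi_i\chi(4\xi)$ at $x$ and the functions $\chi(4\xi/\rho),\xi_i\chi(4\xi/\rho)$ at $x'$. We find
$$\mathbb P\{u\in\mathcal B_x\}\le Cp,\qquad\mathbb P\{u\in\mathcal B_x\cap\mathcal B_{x'}\}\le Cp^2\rho^{-s-d(s-1)}.$$
In both cases this gives
$$\mathbb EX^2\le CM^dp\,(1+M^dp\,r^{-2})\le CM^dp,$$
where for $s=2$ we used $M^dp\,r^{-2}=\lambda^{d-3}\le1$. The claim follows from (5). $\square$

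3.5. *White noise and rougher noise.* When $d\ge2$, the zero set of a function which changes sign passes through many small cubes. For $s\le1$, each of them offers an independent chance of finding infinitely many droplets.

PROOF OF THEOREM 1.3(c). By Proposition 5.5 and Fubini's theorem, it suffices to consider the Gaussian field $m+z(2)$. By symmetry we need only treat $N^+$. Fix an open cube $O\subset G$ of side $3/4$. We show that almost surely, if the field changes sign in $O$, then $O$ contains infinitely many components of $N^+$. This is enough, since any two points of $G$ lie in such a cube with rational center.

Some element of $\mathcal H$ equals $1$ on $O$. By the Cameron–Martin theorem, we may therefore add an independent standard normal constant to the field. Call the result $w$.

Let $\phi\ge0$ be smooth, even, nonzero and supported in $[-1/2,1/2]^d$. For a small $r\in\{16^{-j}\}$, consider the covariance function
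$$\kappa_r(\xi)=c_0\int_0^r\rho^{2s-1}(\phi*\phi)(\xi/\rho)\,d\rho.$$
It has range $r$, and its Fourier transform is comparable to $c_0\min(r,1/|k|)^{2\sigma}$. If $c_0$ is small, we can thus realize $w=b+\zeta_r$ with independent stationary Gaussian summands, where $\zeta_r$ is centered with covariance $\kappa_r$. As $r\to0$, the norm $\|\zeta_r\|_\infty$ tends to zero in probability, and $\|b\|_\alpha$ stays bounded in probability.

Let $\Gamma$ be a dyadic cube of side $r^{5/4}$ with corner $x_0$. Rescale functions by $\tilde b(\xi)=r^{-s}b(x_0+r\xi)$, so that $\Gamma$ becomes $[0,\theta]^d$ with $\theta=r^{1/4}$. On this cube, $\zeta_r$ becomes a fixed Gaussian field $\zeta$, whose Cameron–Martin space on $\mathbb R^d$ is $H^\sigma(\mathbb R^d)$.

Divide $[0,\theta]^d$ into cells of side $1/M$, with $M$ a power of two. Since $s\le1$, we have $D\to\infty$, so that any fixed set of frequencies contributes $o(1)$ to the tameness constant. The estimates (7) therefore provide a $K$, independent of $r$ and $\Gamma$, such that for large $M$ each cell is $K$-tame for $\tilde b$ with probability at least $3/4$. With probability at least $1/2$, at least half of the cells are then $K$-tame for infinitely many $M$. By Kolmogorov's zero-one law, this holds almost surely once $K$ is replaced by $K+1$, and hence simultaneously for all $\Gamma$.

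Condition on $b$, and suppose that $|\tilde b|\le1$ on $[0,\theta]^d$. By the Cameron–Martin formula, Propositions 5.3 and 5.4 hold for $\tilde b+\zeta$, with constants independent of $b$. Hence (8) and the first bound in (5) hold for this field at the tame cells. Let $X'$ count the tame cells with $\tilde b+\zeta\in\mathcal A_x+\varphi_x$. For infinitely many $M$,
$$\mathbb EX'\ge c(\theta M)^dp,\qquad\mathbb EX'^2\le C(\theta M)^dM^dp^2\sum_{\rho\le\theta}\rho^{d-3/2}\le C(\theta M)^{2d}p^2\theta^{-3/2}.$$
Here we used $(D/D(\rho))^d\le C\rho^{-1/2}$ and $d\ge2$. As in Section 3.3, the cube $\Gamma$ contains infinitely many components of $N^+(w)$ with conditional probability at least $c\theta^{3/2}\ge cr^{1/2}$.

Finally, fix $\delta>0$ and two closed balls of equal radius in $O$. Consider the event that $w>\delta$ on one ball and $w<-\delta$ on the other. Outside an event of probability $o(1)$ as $r\to0$, the function $b$ then has opposite signs on the two balls, and $\|b\|_\alpha\le cr^{s-5\alpha/4}$. The last bound uses $\alpha>4s/5$.

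For such a $b$, parallel segments joining the balls contain at least $c'/r$ zeros of $b$ at mutual distances at least $3r$, where $c'$ depends on the balls. Each of these zeros lies in a cube $\Gamma\subset O$ on which $|\tilde b|\le1$. The restrictions of $\zeta_r$ to these cubes are independent. The conditional probability that all of them contain only finitely many components is thus at most
$$(1-cr^{1/2})^{c'/r},$$
which tends to zero. A countable union over $\delta$ and the balls completes the proof. $\square$

**4. The deterministic case.** For $W=0$, solutions are global by Proposition 5.1. Standard parabolic theory [8] shows that $u(t,x)$ is a smooth function of $(u_0,t,x)\in C(G)\times(0,\infty)\times G$. Write
$$\Psi(t,x)=(u(t,x),\nabla u(t,x)).$$
The role of the noise is now played by the following lemma.

LEMMA 4.1. *Let $u_0\in C(G)$, $t>0$ and $x\ne x'$. The derivatives of $(\Psi(t,x),\Psi(t,x'))$ with respect to $u_0$ in the directions $e_k$ span $\mathbb R^{2d+2}$.*

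PROOF. Suppose that a linear combination $\ell$ of values and first derivatives at $x$ and $x'$ annihilates all these variations of $u(t)$. Let $\zeta$ solve the adjoint linearized equation
$$-\partial_r\zeta+A\zeta=f'(u(r))\Delta\zeta\quad\text{for }0\le r<t,\qquad\zeta(t)=\ell.$$
By duality, $\zeta(0)$ is orthogonal to all $e_k$, so it is a constant $c$. The difference $\zeta-c$ solves the same equation.

We use the backward uniqueness theorem of [1]: if $A\ge0$ is self-adjoint, and $w\in H^1(0,T;L^2)\cap L^2(0,T;D(A))$ satisfies $\|w'+Aw\|\le C\|(1+A)^{1/2}w\|$ and $w(T)=0$, then $w=0$. Since $f'(u)$ is bounded, this applies to $\zeta-c$, with time reversed, on every interval $[0,t']$ with $t'<t$. Hence $\zeta\equiv c$, and $\ell$ is a multiple of Lebesgue measure. As $\ell$ has finite support, it vanishes. $\square$

PROOF OF THEOREM 1.4. Consider the three maps
$$(t,x)\mapsto\Psi(t,x),\qquad(t,x,x')\mapsto(\Psi(t,x),\Psi(t,x'))\ \ (x\ne x'),\qquad t\mapsto\Psi(t,0).$$
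For each map and each $n$, the derivative with respect to the coefficients $\gamma_k$ with $|k|\le n$ is onto on an open set of initial conditions and arguments. By Lemma 4.1, these open sets cover everything. Condition on the remaining coefficients and apply the finite-dimensional parametric transversality theorem on each open set. It follows that almost surely, $0$ is a regular value of all three maps.

By counting dimensions, the second and third maps have no zeros. At a zero $(t_*,x_*)$ of the first map, the Jacobian equals $\partial_tu\cdot\det\nabla^2u$. Thus the singular zeros are isolated, occur at distinct times, have $x_*\neq0$, and satisfy $\partial_tu\ne0$ and $\det\nabla^2u\ne0$.

(a) Let $t\in\mathcal E_M\cap I$. By Proposition 2.2, some grid point $x$ satisfies
$$|u(t,x)|\le Ch^2,\qquad|\nabla u(t,x)|\le Ch. \tag{10}$$
For large $M$, compactness and the inverse function theorem place $(t,x)$ within $Ch$ of a singular zero $(t_*,x_*)$ with $t_*\in I$. Taylor's formula gives
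$$u(t,x)=\partial_tu(t_*,x_*)(t-t_*)+O(h^2).$$
Hence $|t-t_*|\le Ch^2$.

(b) Suppose, for instance, that the Hessian at $(t_*,x_*)$ is negative definite. Since $x_*\ne0$, its distance from the grid is at least $h/4$ for infinitely many $M$. For these $M$, during a time interval of length $ch^2$ adjacent to $t_*$, the set $N^+(u(t))$ has a component near $x_*$ which contains no grid point.

Subtract from $u(t)$ a fixed nonnegative bump which is positive at $x_*$ and has sufficiently small support. For large $M$, this removes the small component and changes neither the other components nor the signs on the grid. The new function has no ambiguous grid point, because $x_*$ is the only singular zero at time $t_*$. Proposition 2.2 gives $\beta_0(Q_M^+(u(t)))=\beta_0(N^+(u(t)))-1$.

(c) The initial conditions now range over a compact subset $\mathcal K$ of $C(G)$, so the constant in (10) is deterministic. By Lemma 4.1, we can cover $\mathcal K\times I\times G$ by finitely many product neighborhoods with the following property. For suitable $d+1$ coefficients, and with all other variables fixed, the map from these coefficients to $\Psi(t,x)$ is injective with Jacobian bounded below. Hence $\Psi(t,x)$ has a uniformly bounded density. The event (10) has probability $O(h^{d+2})$ at each of the $M^d$ grid points, and (c) follows. $\square$

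**5. Analytic and probabilistic tools.** This section proves the estimates for (1) which were used above. It does not depend on the results of Sections 2–4.

5.1. *A priori bounds.* The first estimate is pathwise and independent of the initial condition.

PROPOSITION 5.1. *Let $\Lambda^{-1}\le\varepsilon\le1$ and $|m|\le\Lambda$. Let $z\in C([0,2];C^\alpha)$ have mean zero, with $z(0)=0$. Then for every continuous $u_0$ of mean $m$, there is a unique continuous mild solution on $[0,2]$, and*
$$\sup_{1\le t\le2}\|u(t)-z(t)\|_{\alpha+1}\le(\Lambda Z)^{C(d,s)}.$$

PROOF. Write $P$ for any quantity bounded by $(\Lambda Z)^C$, and $|\cdot|_p$ for the norm of $L^p(G)$. Since $S(t)\Delta$ has norm at most $Pt^{-1/2}$ on $C(G)$, a unique solution exists as long as it stays bounded. We derive the bound assuming existence on $[0,2]$. The same estimates on a shorter interval, with constants depending on its length, exclude blow-up.

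The function $v=u-z$ solves $\partial_tv+Av=\Delta f(v+z)$. For $Y=\|v-m\|_{H^{-1}}^2$ we have
$$\tfrac12Y'+\varepsilon^2|\nabla v|_2^2=-\int f(v+z)(v-m)\,dx\le-\tfrac12|v|_4^4+P.$$
As $Y\le|v|_4^2$, this gives $Y'\le-Y^2+P$. Hence $Y(1/4)\le P$ and
$$\int_{1/4}^2\big(|\nabla v|_2^2+|v|_4^4\big)\,dt\le P.$$

Put $g=f(v+z)-v^3$, so that $|g|\le P(1+v^2)$. Testing the equation with $v$ yields
$$\tfrac12\tfrac{d}{dt}|v|_2^2+\tfrac12\varepsilon^2|\Delta v|_2^2+3|v\nabla v|_2^2\le P(1+|v|_4^4).$$
Integrate from a time in $[1/4,1/2]$ at which $|v|_2\le P$. On $[1/2,2]$, this bounds $v$ in $L^\infty_tL^2_x$ and $v^2$ in $L^2_tH^1_x$. Since $d\le3$, it also bounds $g$ in $L^2_tL^6_x$. All these bounds are of the form $P$.

Next we remove the rough part of the forcing. Let $y(t)=\int_{1/2}^tS(t-r)\Delta g(r)\,dr$. From $L^6$ into $L^6$, $L^\infty$ and $W^{1,\infty}$, the operator $S(t)\Delta$ has norms at most $Pt^{-1/2}$, $Pt^{-5/8}$ and $Pt^{-7/8}$. Young's inequality gives
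$$\|y\|_{L^{30}_tL^6_x}+\|y\|_{L^5_tL^\infty_x}+\|\nabla y\|_{L^{5/2}_tL^\infty_x}\le P. \tag{11}$$
The function $w=v-y$ solves $\partial_tw=\Delta(\mu+H)$, where $\mu=-\varepsilon^2\Delta w+w^3$ and $H=(w+y)^3-w^3$. Since $v$ is $C^1$ in space for positive times, $w$ lies in $L^2_tH^3_x$. The energy $E=\frac12\varepsilon^2|\nabla w|_2^2+\frac14|w|_4^4$ satisfies
$$E'\le-\tfrac12|\nabla\mu|_2^2+\tfrac12|\nabla H|_2^2,$$
and
$$|\nabla H|_2^2\le C|y|_\infty^2|w\nabla w|_2^2+C|y|_\infty^4|\nabla w|_2^2+C|\nabla y|_\infty^2\big(|w|_4^4+|y|_4^4\big).$$
Moreover, $3|w\nabla w|_2^2\le\langle\nabla\mu,\nabla w\rangle\le|\nabla\mu|_2|\nabla w|_2$. Therefore
$$E'\le P\big(|y|_\infty^4+|\nabla y|_\infty^2\big)E+C|\nabla y|_\infty^2|y|_4^4.$$
By (11), the coefficient of $E$ has norm at most $P$ in $L^{5/4}_t$. Its integral over any interval of some length $1/P$ is thus at most one. The last term and $E$ itself have integrals at most $P$. Gronwall's inequality on such intervals, averaged over the starting time, gives $E\le P$ on $[3/4,2]$.

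On this interval, $u=w+y+z$ is now bounded in $L^{30}_tL^6_x$, and $f(u)$ in $L^{10}_tL^2_x$. The norm of $S(t)\Delta:L^2\to L^\infty$ is at most $Pt^{-7/8}$, which belongs to $L^{10/9}_t$. Hence $|v|_\infty\le P$ on $[7/8,2]$. Finally, $S(t)\Delta:C^\beta\to C^{\beta+1}$ has norm at most $Pt^{-3/4}$. Finitely many applications of the mild formula, on slightly decreasing intervals, complete the proof. $\square$

5.2. *Steering the solution.* From now on we assume (A1) and (A2). We want to perturb the noise so that $u(2)$ changes by exactly a prescribed $\varphi\in\mathcal H$. The cost of adding a drift $g$ to the noise on $[1,T]$ is
$$[g]_T^2=\int_1^T\sum_kq_k^{-2}\langle g(t),e_k\rangle^2\,dt\le C\int_1^T\|g(t)\|_{H^{\sigma-2}}^2\,dt.$$
The change in the nonlinear term is too rough to be canceled instantly at finite cost. We let each of its contributions be smoothed for a short time while it is being removed. This time is adapted to the current size of the solution, which keeps the cost polynomial.

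LEMMA 5.2. *Let $u,u'$ solve* (1) *with the same noise and the same mean. Let $b=u'(1)-u(1)$ and $K\ge1$. For every $\varphi$ with $\|\varphi\|_{\mathcal H}\le K$, there is an adapted drift $g^\varphi$ on $[1,2]$ such that the solution with initial value $u'(0)$ and noise $W+\int g^\varphi dt$ equals $u(2)+\varphi$ at time $2$. With $N_T=2+K+\|b\|_\alpha+\sup_{1\le t\le T}\|u(t)\|_\alpha$, we have*
$$[g^\varphi]_T\le CN_T^C,\qquad[g^\varphi-g^{\varphi'}]_T\le CN_T^C\|\varphi-\varphi'\|_{\mathcal H}. \tag{12}$$
*If $b=0$, then $g^0=0$.*

PROOF. Let
$$w_0(t)=(2-t)S(t-1)b+(t-1)S(2-t)\varphi.$$
Since $\mathcal H\subset C^\alpha$, we have $\|w_0(t)\|_\alpha\le R_0:=C(\|b\|_\alpha+K)$. On the ball of radius $2R_0$ in $C^\alpha$, the map $w\mapsto f(u(r)+w)$ has Lipschitz constant at most $L(r)=C(1+\|u(r)\|_\alpha+R_0)^2$. Put
$$\tau(r)=\min\{2-r,\ (C_1L(r))^{-4}\},$$
and consider the equation
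$$w(t)=w_0(t)+\int_1^t\Big(1-\frac{t-r}{\tau(r)}\Big)^+S(t-r)\Delta F(r)\,dr,\qquad F=f(u+w)-f(u). \tag{13}$$
Wherever the integrand is nonzero, $L(r)\le C_1^{-1}(t-r)^{-1/4}$. In the norm $\sup_t\|w(t)\|_\alpha$, the integral term therefore has Lipschitz constant at most
$$CC_1^{-1}\int_0^1a^{-3/4}\,da\le1/2,$$
provided $C_1$ is large. So (13) has a unique solution in the ball of radius $2R_0$. This solution is adapted, as a limit of adapted Picard iterates, and it is Lipschitz in $\varphi$. Clearly $w(1)=b$. Also $w(2)=\varphi$, because $\tau(r)\le2-r$.

By Fubini's theorem, $w$ is a mild solution of $\partial_tw+Aw=\Delta F+g_0+g_1$, where
$$g_0(t)=-S(t-1)b+S(2-t)\varphi+2(t-1)AS(2-t)\varphi,$$
$$g_1(t)=-\int_1^t\frac{1\{t-r<\tau(r)\}}{\tau(r)}S(t-r)\Delta F(r)\,dr.$$
Set $g^\varphi=g_0+g_1$. The function which equals $u'$ on $[0,1]$ and $u+w$ on $[1,2]$ is then the perturbed solution.

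A computation in Fourier modes gives $[g_0]_2\le C(\|b\|_\alpha+\|\varphi\|_{\mathcal H})$. Since $C^\alpha\subset H^{s-1/4}$ and $\sigma-(s-1/4)\le7/4$, we have
$$\|S(a)\Delta F\|_{H^{\sigma-2}}\le Ca^{-7/16}\|F\|_\alpha\qquad\text{for }0<a\le1.$$
Minkowski's inequality now yields
$$[g_1]_T\le C\int_1^T\tau(r)^{-1}\Big(\int_0^{\tau(r)}a^{-7/8}\,da\Big)^{1/2}\|F(r)\|_\alpha\,dr\le C\int_1^T\tau(r)^{-15/16}\|F(r)\|_\alpha\,dr.$$
The singularity at $r=2$ is integrable, and the first bound in (12) follows. Since $\tau$ does not depend on $\varphi$, the same computation for differences gives the second. $\square$

5.3. *The law of the solution.* Suppose that $g$ is adapted and that $[g]_2$ is bounded by a constant. By Girsanov's theorem, $W+\int g\,dt$ has the law of $W$ under the measure with density
$$\mathcal Z(g)=\exp\Big(-\sum_k\int_1^2q_k^{-1}\langle g,e_k\rangle\,dB_k-\tfrac12[g]_2^2\Big).$$
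The constants below are independent of the initial conditions, because by (2) all moments of $N_2$ are bounded uniformly in them.

PROPOSITION 5.3 (Comparison with translates). *Given $n$ and $K$, there is a $c>0$ with the following property. For solutions $u,u'$ of mean $m$, which may coincide, and for $\varphi_1,\dots,\varphi_n\in\mathcal H$ of norm at most $K$, there is an event $\Omega'$ of probability at least $3/4$ such that*
$$\mathbb P\{u'(2)\in\mathcal B\}\ge c\,\mathbb P\Big(\Omega'\cap\Big\{u(2)+\sum_jy_j\varphi_j\in\mathcal B\Big\}\Big)$$
*for all $y\in[-1,1]^n$ and all Borel sets $\mathcal B$.*

PROOF. Apply Lemma 5.2 to $\varphi=\sum_jy_j\varphi_j$, with one common bound on the norms. Choose $N$ with $\mathbb P\{N_2<N\}\ge7/8$, and let $g_y$ be the drift $g^\varphi$, switched off as soon as $N_t\ge N$. By (12), the quantities $[g_y]_2$ and $[g_y-g_{y'}]_2/|y-y'|$ are bounded by deterministic constants.

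The Burkholder–Davis–Gundy inequality and Kolmogorov's continuity criterion provide a continuous version of $y\mapsto\log\mathcal Z(g_y)$ whose maximal modulus has bounded expectation. Hence, for small $c$, the event
$$\Omega'=\Big\{N_2<N,\ \inf_y\mathcal Z(g_y)\ge c\Big\}$$
has probability at least $3/4$. On $\Omega'$, the perturbed solution at time $2$ equals $u(2)+\sum_jy_j\varphi_j$. Girsanov's theorem gives the claim. $\square$

PROPOSITION 5.4 (Density bounds). *Let each of $\ell_1,\dots,\ell_n$ be a finite linear combination of point values or, if $s>1$, of point values and first derivatives. Let $\varphi_1,\dots,\varphi_n\in\mathcal H$ satisfy $\det(\ell_i(\varphi_j))=1$. Then the vector $\ell(u(2))$ has a density bounded by $C\prod_j\|\varphi_j\|_{\mathcal H}$.*

PROOF. After normalizing the $\varphi_j$ and making a linear change of coordinates in $\mathbb R^n$, we may assume that $\|\varphi_j\|_{\mathcal H}=1$ and $\ell_i(\varphi_j)=\delta_{ij}$. Let $p=n+1$, with conjugate exponent $p'$.

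Apply Lemma 5.2 with $u'=u$, $K=1$ and $\varphi=\delta\varphi_j$. Switch the drift off if its cost reaches one, call the result $g$, and let $\hat u$ be the perturbed solution at time $2$. By (12), we have $\hat u=u(2)+\delta\varphi_j$ outside an event of probability $O(\delta^2)$. Since $[g]_2\le1$, the Burkholder–Davis–Gundy and Hölder inequalities give
$$\|1-\mathcal Z(g)\|_{L^p}\le C\,\|[g]_2\|_{L^{2p}}\le C\delta.$$
For $H\in C_c^\infty(\mathbb R^n)$, Girsanov's theorem yields
$$\mathbb EH(\ell(u(2)+\delta\varphi_j))-\mathbb EH(\ell(u(2)))=\mathbb E\big((1-\mathcal Z(g))H(\ell(\hat u))\big)+O(\delta^2).$$
Divide by $\delta$ and let $\delta\to0$. The law $\nu$ of $\ell(u(2))$ then satisfies
$$\Big|\int\partial_jH\,d\nu\Big|\le C\|H\|_{L^{p'}(\nu)}.$$
We conclude by the classical argument which goes back to Malliavin [10]. The inequality says that $\partial_jH$ can be integrated by parts, with $\partial_j\nu=\lambda_j\nu$ and $\|\lambda_j\|_{L^p(\nu)}\le C$. Hence $\nu$ has a density $\rho\in W^{1,1}$, and $\rho^{1/p}$ has norm at most $C$ in $W^{1,p}(\mathbb R^n)$. Since $p>n$, Morrey's inequality bounds $\rho$. $\square$

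PROPOSITION 5.5 (Absolute continuity). *The law of $u(2)$ is absolutely continuous with respect to that of $m+z(2)$.*

PROOF. For $1\le t<2$, define the adapted drift
$$g(t)=S(t-1)\big(u(1)-z(1)-m\big)+\int_1^t\frac{S(t-r)\Delta f(u(r))}{2-r}\,dr.$$
By Fubini's theorem, $u(2)=m+z(2)+\int_1^2S(2-t)g(t)\,dt$. Thus $u(2)-m$ is the solution of the linear equation driven by $W+\int g\,dt$. The estimate for $g_1$ in Lemma 5.2, with $\tau(r)=2-r$, shows that $[g]_2<\infty$ almost surely.

Switch $g$ off when its cost reaches $N$. By Girsanov's theorem, every Borel set $\mathcal B$ which is null for $m+z(2)$ satisfies $\mathbb P\{u(2)\in\mathcal B,\ [g]_2<N\}=0$. Letting $N\to\infty$ completes the proof. $\square$

## REFERENCES

[1] BARDOS, C. and TARTAR, L. (1973). Sur l'unicité rétrograde des équations paraboliques et quelques questions voisines. *Arch. Rational Mech. Anal.* **50** 10–25.

[2] BELIAEV, D. and MUIRHEAD, S. (2018). Discretisation schemes for level sets of planar Gaussian fields. *Comm. Math. Phys.* **359** 869–913.

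[3] BRUNOVSKÝ, P. and POLÁČIK, P. (1997). The Morse–Smale structure of a generic reaction-diffusion equation in higher space dimension. *J. Differential Equations* **135** 129–181.

[4] CARDON-WEBER, C. (2001). Cahn–Hilliard stochastic equation: Existence of the solution and of its density. *Bernoulli* **7** 777–816.

[5] DA PRATO, G. and DEBUSSCHE, A. (1996). Stochastic Cahn–Hilliard equation. *Nonlinear Anal.* **26** 241–263.

[6] DAY, S., KALIES, W. D. and WANNER, T. (2009). Verified homology computations for nodal domains. *Multiscale Model. Simul.* **7** 1695–1726.

[7] GAMEIRO, M., MISCHAIKOW, K. and WANNER, T. (2005). Evolution of pattern complexity in the Cahn–Hilliard theory of phase separation. *Acta Materialia* **53** 693–704.

[8] HENRY, D. (1981). *Geometric Theory of Semilinear Parabolic Equations.* Springer, Berlin.

[9] KAHANE, J.-P. (1985). *Some Random Series of Functions*, 2nd ed. Cambridge Univ. Press.

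[10] MALLIAVIN, P. (1978). Stochastic calculus of variation and hypoelliptic operators. In *Proceedings of the International Symposium on Stochastic Differential Equations* (Kyoto, 1976) 195–263. Wiley, New York.

[11] MATTINGLY, J. C. and SUIDAN, T. M. (2005). The small scales of the stochastic Navier–Stokes equations under rough forcing. *J. Stat. Phys.* **118** 343–364.

[12] MISCHAIKOW, K. and WANNER, T. (2007). Probabilistic validation of homology computations for nodal domains. *Ann. Appl. Probab.* **17** 980–1018.

[13] MISCHAIKOW, K. and WANNER, T. (2010). Topology-guided sampling of nonhomogeneous random processes. *Ann. Appl. Probab.* **20** 1068–1097.

[14] NIYOGI, P., SMALE, S. and WEINBERGER, S. (2008). Finding the homology of submanifolds with high confidence from random samples. *Discrete Comput. Geom.* **39** 419–441.

[15] PLANTINGA, S. and VEGTER, G. (2004). Isotopic approximation of implicit curves and surfaces. In *Eurographics Symposium on Geometry Processing* 245–254.

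[16] SNYDER, J. M. (1992). Interval analysis for computer graphics. *Computer Graphics* **26** 121–130.

[17] WANG, F.-Y. (2014). Integration by parts formula and shift Harnack inequality for stochastic equations. *Ann. Probab.* **42** 994–1019.
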